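\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\begin{document}
\title{Smoothness threshold for the universality of the Br\'ezin--Zee correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smoothed two-point correlator of a Wigner--Dyson ensemble with a single spectral band is proved to be universal, for every $\beta>0$, when the potential has more than $\max(1,2-2/\beta)$ derivatives in the H\"older sense. For the symplectic ensemble the value $3/2$ is shown to be optimal.
\end{abstract}

\section{Introduction}

A linear statistic $A=\sum_i f(\lambda_i)$ of the eigenvalues of a large random matrix has a variance of order one. A central question is how much this variance depends on the ensemble. We consider the Wigner--Dyson distribution
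\begin{equation}
P(\{\lambda_i\})\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N e^{-\beta V(\lambda_i)},\qquad \beta>0,\label{P}
\end{equation}
on a compact interval $\Sigma$, with eigenvalues that fill one band $[a,b]\subset\Sigma$.

For $\beta=2$ and polynomial $V$, the smoothed two-level cluster function was found to depend only on $a$ and $b$ \cite{BZ}. Beenakker \cite{Be} derived, for $\beta=1,2,4$ and arbitrary $V$,
\begin{equation}
T_2(x,y)=\frac{1}{\beta\pi^2(x-y)^2}\,
\frac{\frac12(a+b)(x+y)-ab-xy}{[(x-a)(b-x)(y-a)(b-y)]^{1/2}}.\label{T2}
\end{equation}
In integrated form, this says that ${\rm Var}\,A$ tends to
\begin{equation}
\sigma^2(f)=\frac1{2\beta}\sum_{k\ge1}kf_k^2,\qquad
f\Big(\frac{a+b}2+\frac{b-a}2\cos\vartheta\Big)=\sum_{k\ge0}f_k\cos k\vartheta .\label{sigma}
\end{equation}

That derivation differentiates a large-$N$ limit with respect to $V$, and the later proofs need a smooth potential. They cover polynomial \cite{Jo} and analytic \cite{BG,Sh} potentials, and potentials of class $C^6$ \cite{BLS}. Ref.~\cite{BLS} allows the density to vanish inside the band, at the price of linear conditions on $f$. The potentials $|x|^p$ with $p\ge2$, which have one singular point, were treated recently \cite{DMP}. For $\beta=2$, orthogonal polynomials give access to rougher potentials \cite{BD}. Rough test functions in a smooth potential are a separate problem, see for example Ref.~\cite{Zh}.

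Here we lower the required smoothness to a threshold that depends on $\beta$, and show that some such condition is necessary. Write $V=NQ-h$ with $Q$ continuous. The main case is $h=0$. Let $\mu$ be the equilibrium measure of $Q$, and fix the constant in $Q$ so that $Q(x)-\int\ln|x-y|\,d\mu(y)$ vanishes on its support. Both $Q$ and $h$ may depend on $N$. We assume the following, with sets and positive constants that do not.
\begin{itemize}
\item[(A)] The support of $\mu$ is $[a,b]$, and $\mu(I)\le C|I|^c$ for every interval $I$. On each compact subset of $\Sigma\setminus[a,b]$, the function $Q(x)-\int\ln|x-y|\,d\mu(y)$ has a positive lower bound.
\item[(B)] There are an exponent $0<\alpha<1$ and a closed set $Z\supset\{a,b\}$ of zero logarithmic capacity (for instance a finite set) with the following property. On each compact interval in $[a,b]\setminus Z$, the measure $\mu$ has a density $\rho$ that is bounded away from zero and bounded in $C^\alpha$.
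\item[(C)] The total variation of $h$ is at most a fixed power of $\ln N$. So are $|h'|$ and $|h''|$ on each such interval.
\end{itemize}
The H\"older condition in (B) amounts to $Q\in C^{1+\alpha}$ locally. In particular, (A) and (B) hold for a fixed $Q\in C^{1+\alpha}(\Sigma)$ with one band, a strict inequality outside it, and finitely many zeros of $\rho$. This follows from the inversion formula for the finite Hilbert transform \cite{Tr} and Privalov's theorem that the Hilbert transform preserves H\"older classes.

\begin{theorem}
Assume (A)--(C) with $\alpha>1-2/\beta$. For every Lipschitz function $f$,
\[
\lim_{N\to\infty}\ln\big\langle e^{A-\langle A\rangle}\big\rangle=\tfrac12\sigma^2(f).
\]
Hence $A-\langle A\rangle$ converges, with all its moments, to a Gaussian of variance (\ref{sigma}).
\end{theorem}

\begin{theorem}
Let $\beta=4$. There are an analytic $f$ and a sequence of ensembles of growing size, satisfying (A)--(C) with $\alpha=\frac12$, for which $\limsup{\rm Var}\,A<\sigma^2(f)$. For any $\alpha<\frac12$ one can have ${\rm Var}\,A\to0$.
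\end{theorem}

\section{Method of successive conditioning}

Put $\gamma=\min(1,2/\beta)$, so that the hypothesis reads $\alpha+\gamma>1$. The idea is as follows. The response of the counting function to a change of $V$ has to be paired with $V''$, which has $\alpha-1$ derivatives. The response itself has about $\gamma$ derivatives, because it contains oscillations on the scale of the level spacing whose decay exponent is $2/\beta$ \cite{Ha}.

We prove this regularity and the linear response together, by induction on the length scale, as in homogenization theory \cite{AL}. Conditioning on the eigenvalues outside a window is a device from Ref.~\cite{BEY}. For decay of correlations in the homogeneous gas, see Ref.~\cite{DM}.

\subsection{Notation}

Until Sec.~\ref{limit} all lengths are multiplied by $N$. Let $m$ be the image of $N\mu$, and let $B$ be the image of one of the compact intervals in (B). On $B$ the density $\rho$ of $m$ satisfies
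\begin{equation}
c\le\rho\le C,\qquad |\rho(x)-\rho(y)|\le C(|x-y|/N)^\alpha.\label{rho}
\end{equation}

A gas with weight $w$ has a density proportional to $\prod|\lambda_i-\lambda_j|^\beta\prod w(\lambda_i)$. The \emph{local gas} $P_{n,h}$ on an interval $J\subset B$ of half-length $R\ge1$ has $n$ particles and weight $e^{\beta(h-U)}$, where $U(z)=\int_J\ln|z-y|\,dm(y)$. We call $h$ its field. The \emph{full gas} (\ref{P}) has weight $e^{\beta(h-U-\zeta)}$, with $J={\rm supp}\,m$ and a function $\zeta\ge0$ that vanishes on $J$. In both cases we set
\[
\nu=\sum_i\delta_{\lambda_i}-m|_J,\qquad D(x)=\nu((-\infty,x]),\qquad \nu(g)=\int g\,d\nu .
\]

We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|/Y$ is at most a fixed power of $\ln N$ for large $N$. The power in a conclusion depends only on the powers in the hypotheses and on fixed data. An event is \emph{negligible} if its probability is $O(N^{-8})$. The total variation of a function is $\|g\|_v$, and $\eta=N^{-10}$.

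A local gas, or its field, is \emph{admissible} if
\[
n-m(J)\prec1,\qquad\|h\|_v\prec1,\qquad h^{(k)}(x)\prec{\rm dist}(x,\partial J)^{-k}\quad(k=1,2).
\]
For two gases on $J$, let $\Delta_\ell$ be the supremum of $|\langle O\rangle_1-\langle O\rangle_2|$ over all functions $|O|\le1$ of the configuration within distance $\ell$ of the centre of $J$. The main step is the following estimate.

\begin{proposition}
Let $\alpha+\gamma>1$ and $\varepsilon>0$. Any two admissible gases on the same interval $J\subset B$ satisfy
\begin{equation}
\Delta_\ell\prec N^\varepsilon(\ell/R)^\gamma,\qquad 1\le\ell\le R.\label{mix}
\end{equation}
\end{proposition}

We fix $\alpha'\in(1-\gamma,\alpha)$ and may assume $\varepsilon\le(\alpha-\alpha')/6$.

Finally, let $H\varphi(x)={\cal P}\!\int\varphi(y)(x-y)^{-1}dy$ and $\Lambda\varphi=(H\varphi)'$, so that $\Lambda$ has the Fourier symbol $\pi|\xi|$. If $f$ is Lipschitz on $[-t,t]$, the function
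\begin{equation}
G_tf(x)=\frac{\sqrt{t^2-x^2}}{\pi^2}\int_{-t}^t\frac{f(y)-f(x)}{y-x}\,\frac{dy}{\sqrt{t^2-y^2}},\label{G}
\end{equation}
extended by zero, satisfies $HG_tf=f+{\rm const}$ on $[-t,t]$ \cite{Tr}.

\subsection{Order and rigidity}

Neither lemma of this subsection needs a differentiable potential. Comparisons like the first are also used in Ref.~\cite{LZ}. Particles are numbered from left to right.

\begin{lemma}\label{order}
(i) If $w_2/w_1$ is nondecreasing, the two $n$-particle gases can be coupled so that $\lambda^{(1)}_i\le\lambda^{(2)}_i$ for $i\le n$.

(ii) The same holds if gas 1 has $n+1$ particles and weight $w$, and gas 2 has $n$ particles and weight $w_z(x)=w(x)(z-x)^\beta$, with $z$ to the right of the interval.

(iii) On an interval $I$, multiplying the weight by $e^f$ changes the mean number of particles to the left of any point by at most $1+2|I|\,\|f'\|_\infty/\beta$.
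\end{lemma}

\begin{proof}
The mixed derivative of $\ln(y-x)$ is positive. The densities of the ordered particles in (i) therefore satisfy $p_2(\lambda\vee\lambda')p_1(\lambda\wedge\lambda')\ge p_2(\lambda)p_1(\lambda')$. By the Holley--Preston theorem \cite{Pr}, this inequality implies that the coupling exists.

For (ii), condition on the last particle $y$ of gas 1. The others have weight $w(x)(y-x)_+^\beta$, and (i) applies.

Let ${\cal N}_{n,w}$ be the mean counting function. Parts (i) and (ii), and conditioning on the first of $n+1$ particles, give
\[
{\cal N}_{n,w}\le{\cal N}_{n,w_z}\le{\cal N}_{n+1,w}\le{\cal N}_{n,w}+1 .
\]
Take $z$ at distance $|I|$ from $I$ and $k=\lceil2|I|\|f'\|_\infty/\beta\rceil$. By (i), the effect of $e^f$ lies between those of $(z-x)^{\pm k\beta}$, and these are at most $k$ in size.
\end{proof}

The next proof combines the Lagrange-polynomial identity of Ameur \cite{Am} with a potential-theoretic argument in the spirit of Blatt \cite{Bl}.

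\begin{lemma}\label{rigid}
Consider the full gas or a local gas, with $n-m(J)\prec1$ and $\|h\|_v\prec1$. Outside a negligible event, $\sup|D|\prec1$ and $\max_j\zeta(\lambda_j)\prec1$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise multiply $m$ by $n/m(J)$ and absorb the change of $U$ in $h$. This changes $D$ and $h$ by $O_\prec(1)$, so we may assume that $\nu$ has total mass zero. Let $K\prec1$ exceed both $\ln^2N$ and the oscillation of $h$. By (A) there is a radius $\eta_0=N^{-C}$ such that $U$ varies by at most 1 on every complex disc of that radius.

Use unordered labels, and put $\pi_j(z)=\prod_{k\ne j}(z-\lambda_k)$ and $v_j=\ln|\pi_j|-U$. Given the other particles, $\lambda_j$ has a density proportional to $|\pi_j|^\beta w$. The reciprocal of a probability density has mean at most the length of the interval. By Markov's inequality, except with probability $CN^2e^{-K}$,
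\[
\int_Je^{\beta v_j}dx\le e^{CK}e^{\beta[v_j(\lambda_j)-\zeta(\lambda_j)]}\quad\text{for all }j.
\]
The maximum of $v_j$ over $\mathbb C$ is attained at some $x_j\in J$, because $v_j$ is subharmonic elsewhere and tends to $-\infty$. Within distance $\eta_0$ of $x_j$ we have $|\pi_j|\le e|\pi_j(x_j)|$. Schwarz's lemma gives $|\pi_j|\ge\frac12|\pi_j(x_j)|$ within distance $\eta_0/10$. The integral is thus at least $N^{-C}e^{\beta\max v_j}$, and
\[
\max v_j-v_j(\lambda_j)+\zeta(\lambda_j)\le CK .
\]
This bounds $\zeta(\lambda_j)$. Schwarz's lemma at $\lambda_j$ now gives $v_j\ge\max v_j-CK$ on the circle $|z-\lambda_j|=\eta_1=e^{-C'K}$, for a large constant $C'$.

The function $v(z)=\int\ln|z-y|\,d\nu(y)=v_j(z)+\ln|z-\lambda_j|$ vanishes at infinity. It attains its maximum $v_+\ge0$ on $J$, so $v_+\le\max v_j+C\ln N$. Hence $v\ge v_+-CK$ on all the small circles. Outside them $v$ is superharmonic, so the bound holds there too, including at infinity. It follows that $|v|\le CK$ for ${\rm Im}\,z\ge\eta_1$.

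The harmonic conjugate of $v$ is $-\pi$ times the Poisson integral of $D$. Its gradient is $O(K/{\rm Im}\,z)$, and it is $O(1)$ at height $N^3$. It is therefore $O_\prec(1)$ at height $y=N^{-C}$, for any fixed $C$. For large $C$, intervals of length $2\sqrt y$ have $m$-mass at most 1, and the Poisson kernel has mass $O(1/N)$ beyond $\sqrt y$. Since the counting function is monotone, $\sup|D|\prec1$.
\end{proof}

We record two consequences. First, outside a negligible event, $\nu(g)\prec\|g\|_v$ for every $g$ that vanishes somewhere or at infinity. So adding a function $g$ with $\|g\|_v\prec1$ to the field changes any probability by $O_\prec(\|g\|_v+N^{-8})$.

Second, condition on the particles outside a window $W\subset J\cap B$. The remaining particles form a local gas on $W$ with field $h+h_W$, where
\begin{equation}
h_W(x)=\int_{W^c}\ln|x-y|\,d\nu(y).\label{hW}
\end{equation}
The field $h_W$ is admissible if $\sup|D|\prec1$ and no particle lies within $\eta$ of $\partial W$. Indeed, partial integration gives the bounds on its derivatives, and $h_W'\prec1/\eta+|\ln{\rm dist}(x,\partial W)|$ within $\eta$ of the boundary. The half-length of a window will always be free to vary by a factor of two. By averaging, we choose it so that a particle within $\eta$ of $\partial W$ is a negligible event for both gases being compared.

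\subsection{Linear response}

\begin{lemma}\label{resp}
Let $N^\varepsilon\le R\le CN$ and $8\le r\le R$, and suppose that (\ref{mix}) holds for intervals of half-length at most $r$. Let $\varphi$ be supported in an interval of length $2R$, with $\varphi^{(k)}\prec r^{-k}$ for $k\le3$. Suppose that the $3r$-neighbourhood ${\cal U}$ of its support lies in $J\cap B$.

Take two gases as in Lemma~\ref{rigid}, with the same $J$ and with $h_i^{(k)}\prec r^{-k}$ on ${\cal U}$ for $k=1,2$. Either may be reweighted by a factor between 1 and 3 that depends only on the particles outside ${\cal U}$. Then
\begin{equation}
\langle\nu(H\varphi)\rangle_2-\langle\nu(H\varphi)\rangle_1=\int\varphi\,(h_2-h_1)'\,dx+O_\prec\big((R/r)^3N^{-\varepsilon}\big).\label{ward}
\end{equation}
\end{lemma}

\begin{proof}
Extend $\rho$ from $B$ by constants, and let $\tilde\rho$ be its mollification on the scale $N^{2/3}$. Put $\psi=\varphi/\tilde\rho$ and $\omega=\psi(\rho-\tilde\rho)$, so that $\psi\rho=\varphi+\omega$. We use the norm $\|g\|=\|g\|_\infty+R^{\alpha'}[g]_{\alpha'}$, where $[g]_{\alpha'}$ is the H\"older seminorm. From (\ref{rho}) and interpolation, $\|\rho-\tilde\rho\|\le CN^{-(\alpha-\alpha')/3}$. With Privalov's theorem this gives
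\begin{equation}
\|\omega\|+\|H\omega\|\prec(R/r)N^{-2\varepsilon}.\label{omega}
\end{equation}

The integral of $\sum_i\partial_i[\psi(\lambda_i)P]$ vanishes, with or without the reweighting. This is the loop equation \cite{Jo}. Write $\psi[x,y]=(\psi(x)-\psi(y))/(x-y)$ and $\xi=\psi h'+(\frac1\beta-\frac12)\psi'$. Using $\int_J\psi[x,y]\,dm(y)=\psi U'-H(\psi\rho)$, the equation becomes
\begin{equation}
\langle\nu(H\varphi)\rangle+\langle\nu(H\omega)\rangle=\int\xi\rho\,dx+\Big\langle\nu(\xi)+\frac12\iint\psi[x,y]\,d\nu\,d\nu\Big\rangle.\label{loop}
\end{equation}

With $r_*=\min(r,N^{2/3})$, both $\|\xi\|_v$ and $\iint|\partial_x\partial_y\psi[x,y]|\,dx\,dy$ are $O_\prec(R/r_*^2)$. By Lemma~\ref{rigid} so is the last average in (\ref{loop}). This is within the claimed error, since $R/r_*^2\le(R/r)^2N^{-\varepsilon}+CN^{-1/3}$. The values of $\int\xi\rho$ for the two gases differ by $\int(\varphi+\omega)(h_2-h_1)'$, and the part with $\omega$ is controlled by (\ref{omega}).

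It remains to compare the two averages of $\nu(H\omega)$. Let $\chi_0$ be a cutoff with $|\chi_0'|\le C/r$, equal to 1 within $r/2$ of ${\rm supp}\,\varphi$ and to 0 beyond distance $r$. Then $\|(1-\chi_0)H\omega\|_v\prec(R/r)^2N^{-2\varepsilon}$, so this part is harmless. The other part, $g=\chi_0H\omega$, has $\|g\|\prec(R/r)^2N^{-2\varepsilon}$.

Let $g_\ell$ be the piecewise linear interpolation of $g$ on $\ell\mathbb Z$, for $\ell=1,2,4,\dots$ up to $r/4$. The coarsest one has variation at most $C(R/r)\|g\|$. Each difference $g_\ell-g_{2\ell}$ is a sum of $O(R/\ell)$ tent functions, of half-width $\ell$ and height at most $C\|g\|(\ell/R)^{\alpha'}$. The remainder $g-g_1$ splits into $O(R)$ pieces on unit intervals, of height at most $C\|g\|R^{-\alpha'}$.

Outside a negligible event, $\nu$ of any such piece is $O_\prec(\text{its height})$. Condition outside a concentric window of half-length between $r/2$ and $r$. Both conditional gases are admissible, again outside a negligible event. By (\ref{mix}), the two averages differ by the height times $O_\prec(N^\varepsilon(\ell/r)^\gamma)$. The total is bounded by
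\[
\|g\|N^\varepsilon(R/r)^\gamma\sum_\ell(\ell/R)^{\alpha'+\gamma-1}\prec(R/r)^3N^{-\varepsilon},
\]
because $\alpha'+\gamma>1$.
\end{proof}

When the two gases have equal particle numbers, the left side of (\ref{ward}) equals $\int u\,\Lambda\varphi\,dx$, where $u=\langle D\rangle_1-\langle D\rangle_2$.

\subsection{One step in scale}

Put $M=N^{\varepsilon/15}$. Let $R\ge N^\varepsilon$, and suppose that (\ref{mix}) holds for half-lengths up to $R/M$. In this subsection we rescale $J$ to $[-1,1]$. We show that any two admissible gases satisfy
\begin{equation}
\Delta_L\prec L^\gamma,\qquad 1/M\le L\le1,\label{step}
\end{equation}
without a factor $N^\varepsilon$. We may assume $L\le1/16$, and we write $P_1\approx P_2$ if $\Delta_L\prec L$.

Set $r=M^{-4}$. Call a field \emph{tame} if $\|h\|_v\prec1$ and $h^{(k)}\prec r^{-k}$ for $|x|\le1-r$ and $k=1,2$. Admissible fields are tame. All gases below have $n-m(J)\prec1$. For tame fields, and for $\varphi$ supported in $|x|\le1-4r$ with $\varphi^{(k)}\prec M^2r^{-k}$, Eq.~(\ref{ward}) holds with error $O_\prec(M^{14}N^{-\varepsilon})=O_\prec(1/M)$.

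\paragraph{From couplings to local laws.}
Consider any coupling of two tame gases with the same total number of particles. We allow one particle of gas 2 to be frozen at $\pm(1+\eta)$. It is then counted in $D_2$, and its potential is not counted in $h_2$. We claim that
\begin{equation}
\Delta_{1/4}\prec\int\langle|D_1-D_2|\rangle\,dx+\int_{-1/2}^{1/2}|h_1'-h_2'|\,dx+N^{-8}.\label{couple}
\end{equation}

Take $W=[-s,s]$ with $s$ uniformly distributed in $[\frac14,\frac12]$. Since $D_1-D_2$ is an integer, the probability that it is nonzero at $s$ or $-s$ is at most $4\int\langle|D_1-D_2|\rangle$. Otherwise the two conditional gases on $W$ have equal particle numbers. By partial integration in (\ref{hW}), the difference of their fields has variation on $[-s+\eta,s-\eta]$ at most
\[
\kappa=\int_{-1/2}^{1/2}|h_1'-h_2'|\,dx+\int_{W^c}\frac{|D_1-D_2|(y)}{{\rm dist}(y,W)+\eta}\,dy .
\]
Let $\Omega$ be the set of configurations in $W$ that have no particle within $\eta$ of $\pm s$ and satisfy $\sup_x|\nu([-s,x])|\prec1$. On $\Omega$, the logarithm of the ratio of the two conditional densities oscillates by $O_\prec(\kappa)$. The conditional probabilities of $\Omega^c$ have negligible means. Now average over the coupling and over $s$. The kernel in $\kappa$ averages to $O(\ln N)$, which proves (\ref{couple}).

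\paragraph{Changes near the ends.}
Let $\varphi$ be the function $[(1-5r)^2-x^2]_+^{1/2}$, smoothed by an even mollifier supported in $[-r,r]$. Then $\Lambda\varphi=\pi$ for $|x|\le1-6r$, and $|\Lambda\varphi|$ has integral $O(\sqrt r)$ over $1-6r\le|x|\le1+r$.

Suppose that $h_2'\ge h_1'$. Lemma~\ref{order}(i) gives a coupling with $D_1\ge D_2$, so $\langle|D_1-D_2|\rangle=u\prec1$. Eq.~(\ref{ward}) gives $\pi\int u=\int\varphi(h_2-h_1)'+O_\prec(1/M)$, which we insert in (\ref{couple}). Two arbitrary tame fields can both be compared with the tame field whose derivative is $\max(h_1',h_2')$. Hence, for equal $n$,
\begin{equation}
\Delta_{1/4}\prec\int_{-1}^1\sqrt{1-x^2}\,|h_1'-h_2'|\,dx+1/M.\label{ends}
\end{equation}

Next let $e_\pm(x)=\ln(1+\eta\mp x)$, which are admissible fields. Couple $P_{n+1,h}$ and $P_{n,h+e_+}$ by Lemma~\ref{order}(ii), and regard $e_+$ as the potential of a frozen particle. Then again $D_1\ge D_2$. The frozen particle contributes $H\varphi(1+\eta)$ to $\int u\Lambda\varphi$, and this cancels the term $\int\varphi e_+'$ in (\ref{ward}). Thus $\int u\prec1/M$. By (\ref{couple}) and its mirror image, for every tame $h$,
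\begin{equation}
P_{n+1,h}\approx P_{n,h+e_\pm}.\label{add}
\end{equation}

\paragraph{Reduction to one parameter.}
Let $\chi$ be smooth, even and nonincreasing in $|x|$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Define
\[
\varphi_*(x)=\frac1T\int_{2L}^{1/4}\chi(x/s)\,\frac{ds}s,\qquad T=\ln\frac1{8L}.
\]
Then $\varphi_*=1$ for $|x|\le2L$, $\varphi_*=0$ for $|x|\ge\frac12$, and $|\varphi_*'(x)|\le1/(T|x|)$. By scale invariance $\|H\varphi_*\|_v\le C$, and $H\varphi_*$ is tame. The form $\int\varphi\Lambda\varphi$ is $\pi$ times the least Dirichlet integral of an extension of $\varphi$ to the upper half plane. The radial extension gives
\begin{equation}
\Gamma:=\beta\int\varphi_*\Lambda\varphi_*\,dx\le\beta\pi^2\,\frac{T+\ln2}{T^2}.\label{Gamma}
\end{equation}

Let $h$ be tame and $f$ admissible. Put $t=1-M^{-2}$, let $\varphi$ be $G_tf$ mollified as above, and set $\theta(f)=\varphi(0)$. We claim that $\theta(f)\prec1$ and
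\begin{equation}
P_{n,h+f}\approx P_{n,h+\theta(f)H\varphi_*}.\label{reduce}
\end{equation}

Eq.~(\ref{G}) shows that $\varphi^{(k)}\prec M^2r^{-k}$, and that $\varphi,\varphi'\prec1$ for $|x|\le\frac12$. If $f$ is increasing, then $G_tf\ge0$. In that case the continuous function $HG_tf$ increases on $[-t,t]$, decreases on the two outer half-lines and vanishes at infinity. By linearity, $\|H\varphi\|_v\le2\|f\|_v$ for every $f$, and $H\varphi$ is tame.

For $|x|\le t-r$ we have $(f-H\varphi)'\prec r(1-|x|)^{-2}$. In the rest of $J$ we have $\sqrt{1-x^2}\le C/M$. So (\ref{ends}) lets us replace $f$ by $H\varphi$.

Now decompose
\[
\varphi=\theta\varphi_*+\varphi_1+\varphi_2,\qquad\varphi_1=(\varphi-\theta)\,\chi(x/2L),\qquad\theta=\theta(f).
\]
The function $\varphi_1$ is supported in $|x|\le4L$ and has $\varphi_1'\prec1$. The $L^2$ bound for $H$ on $|x|\le8L$, and the decay $\Lambda\varphi_1\prec L^2/x^2$ beyond, give $\|H\varphi_1\|_v\prec L$. The tame field $H\varphi_1$ may therefore be dropped.

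The function $\varphi_2$ vanishes for $|x|\le2L$. Let $|O|\le1$ depend only on $[-L,L]$, and consider the tame fields $h+\theta H\varphi_*+sH\varphi_2$ with $0\le s\le1$. Then $d\langle O\rangle/ds=\beta\,{\rm Cov}(O,\nu(H\varphi_2))$. Apply Lemma~\ref{resp} to this gas and to the same gas reweighted by $2+O$. The two fields are equal, so the covariance is $O_\prec(1/M)$. This proves (\ref{reduce}).

\paragraph{Periodicity and Gaussian smoothing.}
Fix an admissible gas $P_{n,h}$ and an observable $O$ as above. Let $F(\tau)$ be the mean of $O$ in $P_{n,h+\tau H\varphi_*}$. Any other admissible gas can be brought to $n$ particles by $O_\prec(1)$ uses of (\ref{add}). By (\ref{reduce}), its mean of $O$ is $F(\theta)+O_\prec(L)$ for some $\theta\prec1$. It suffices to show that $F$ is nearly constant.

Two uses of (\ref{add}) show that $e_--e_+$ can be added to any tame field, up to $\approx$. With (\ref{reduce}) this gives
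\begin{equation}
F(\tau+p)=F(\tau)+O_\prec(L)\quad(\tau\prec1),\qquad p=\theta(e_--e_+).\label{period}
\end{equation}
Expanding the logarithms in (\ref{G}) gives $G_t(e_--e_+)(0)=\frac2\pi\arcsin\frac t{1+\eta}$. Hence $p=1+O_\prec(1/M)$.

Let $X=\beta\nu(H\varphi_*)$, and take averages in $P_{n,h}$. Integration of (\ref{ward}) over the field strength gives
\[
\ln\langle e^{\tau X}\rangle=\tau\langle X\rangle+\tfrac12\Gamma\tau^2+O_\prec(1/M),\qquad\tau\prec1 .
\]
The entire function $\tilde F(z)=\langle Oe^{zX}\rangle\exp(-z\langle X\rangle-\frac12\Gamma z^2)$ therefore satisfies, for real $\tau\prec1$ and all real $y$,
\[
\tilde F(\tau)=F(\tau)+O_\prec(1/M),\qquad|\tilde F(\tau+iy)|\le2e^{\Gamma y^2/2}.
\]

Let ${\cal G}$ be the centred Gaussian density of variance $\ln^2N$. Integrate $\frac1{2i}{\cal G}(z)\tilde F(z)\cot[\pi(z-\theta)/p]$ around a rectangle. Its horizontal sides are at ${\rm Im}\,z=\pm y$, with $y=2T/(\pi\beta)$. Its vertical sides pass midway between poles, at ${\rm Re}\,z=\pm\ln^2N+O(1)$.

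The residues give $p\sum_j({\cal G}\tilde F)(\theta+jp)$, which is $F(\theta)+O_\prec(L)$ by (\ref{period}). The vertical sides contribute less than any power of $N$. On the horizontal sides the cotangent is $\mp i+O(e^{-2\pi y/p})$, and $|{\cal G}(z)|\le C{\cal G}({\rm Re}\,z)$. Moving the main terms to the real axis, we obtain
\[
F(\theta)=\int_{|\tau|\le\ln^2N}{\cal G}\tilde F\,d\tau+O_\prec\big(L+e^{-2\pi y/p+\Gamma y^2/2}\big).
\]
The integral does not depend on $\theta$. By (\ref{Gamma}), the last exponential is $O(e^{-4T/\beta+2T/\beta})=O(L^{2/\beta})$. This proves (\ref{step}).

\subsection{Proof of the Proposition}

We return to microscopic units. The bound (\ref{mix}) is trivial for $R\le N^\varepsilon$. Suppose that it holds up to some $R_0\ge N^\varepsilon$, and let $R_0<R\le MR_0$. Then (\ref{step}) applies, and it settles the case $\ell\ge R/2M$.

For smaller $\ell$, centre $J$ at the origin and condition outside $W=[-L,L]$, where now $R/2M\le L\le R/M$. Let $O$ depend only on $[-\ell,\ell]$, and let $\Phi(n,g)$ be its mean in the gas $P_{n,g}$ on $W$. After subtracting a constant from $O$, we have $|O|\le2$ and
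\[
\Phi(n,g)\prec\Delta_*:=N^\varepsilon(\ell/L)^\gamma\quad\text{for all admissible }(n,g).
\]

The derivative of $\Phi$ in any admissible direction $\tilde g$ obeys the same bound. To see this, normalize $\tilde g(0)=0$ and put $X=\beta\nu(\tilde g)$. Choose $1\le K\prec1$ so that $|X|>K$ is negligible for all fields $g+s\tilde g$ with $|s|\le1$. The function $\Psi(s)=\langle Oe^{sX/K}1_{|X|\le K}\rangle_{n,g}$ is then $O_\prec(\Delta_*)$ on $[-1,1]$. On that interval it is within $N^{-8}$ of its Taylor polynomial of degree $\lceil\ln N\rceil$. Bernstein's inequality for polynomials gives $\Psi'(0)\prec\Delta_*$. Hence the derivative ${\rm Cov}(O,X)$ is $O_\prec(\Delta_*)$.

Put $L_j=\min(2^jL,R)$ for $j=1,\dots,k$, with $k$ the first index such that $L_k=R$. Let
\[
g_j(x)=\int_{L<|y|\le L_j}\ln|x-y|\,d\nu(y),
\]
and let $n$ be the number of particles in $W$. The conditional mean of $O$ is $\Phi(n,g_k+h)$. Outside a negligible event, the fields $g_j$, $(L_j/L)(g_j-g_{j-1})$ and $(R/L)h$ are all admissible on $W$. Therefore
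\[
\Phi(n,g_k+h)=\sum_{j=1}^kO_j+O_\prec(\Delta_*L/R),\qquad O_j\prec\Delta_*L/L_j,
\]
where $O_1=\Phi(n,g_1)$ and $O_j=\Phi(n,g_j)-\Phi(n,g_{j-1})$ for $j\ge2$.

Each $O_j$ is a function of the configuration in $[-L_j,L_j]$, and it is the same function for both gases. Truncate it at its bound and apply (\ref{step}). Since $\gamma\le1$,
\[
\Delta_\ell\prec\Delta_*\sum_j\frac L{L_j}\Big(\frac{L_j}R\Big)^\gamma+\Delta_*\frac LR\prec\Delta_*\Big(\frac LR\Big)^\gamma=N^\varepsilon\Big(\frac\ell R\Big)^\gamma .
\]
All half-lengths $R\le CN$ are reached in $O(1/\varepsilon)$ steps, so the powers of $\ln N$ stay bounded. This proves the Proposition.

\subsection{Proof of Theorem 1}\label{limit}

We use the original units, with $[a,b]=[-1,1]$. Let $u_{N,s}(x)$ be the decrease of the mean counting function when the distribution is multiplied by $e^{sA}$, with $0\le s\le1$. Then
\begin{equation}
{\cal C}_N(f):=\ln\big\langle e^{A-\langle A\rangle}\big\rangle=\int_0^1ds\int u_{N,s}f'\,dx,\qquad|u_{N,s}|\le1+C\|f'\|_\infty.\label{cgf}
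\end{equation}
The bound is Lemma~\ref{order}(iii), and it contains no logarithm.

First let $f$ be smooth, and let $u$ be a weak-$*$ limit point of $u_{N,s}$. By Lemma~\ref{rigid} and (A), $u$ vanishes outside $[-1,1]$. Lemma~\ref{resp} now applies with $R$ and $r$ both of order $N$. With a partition of unity it gives
\[
\int u\,\Lambda\varphi\,dx=\frac s\beta\int\varphi f'\,dx,\qquad\varphi\in C_c^\infty([-1,1]\setminus Z).
\]
So the bounded function $v=u-(s/\beta)G_1f$ satisfies $\Lambda v=0$ on $[-1,1]\setminus Z$.

Extend $v$ to both half planes by the Poisson integral. The Laplacian of the extension is $-\frac2\pi\Lambda v$, carried by the real axis. The extension is thus harmonic across $[-1,1]\setminus Z$. It is bounded and tends to zero at every real point outside $[-1,1]$. The rest of the boundary, $Z\cup\{\infty\}$, has zero capacity, so $v=0$ by the extended maximum principle \cite{Ra}. Consequently
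\[
{\cal C}_N(f)\to\frac1{2\beta}\int f'G_1f\,dx=\tfrac12\sigma^2(f).
\]
The last equality holds because $G_1$ maps $\cos k\vartheta$ to $\pi^{-1}\sin k\vartheta$, where $x=\cos\vartheta$.

A Lipschitz $f$ can be written as $f_1+g$, with $f_1$ smooth, $\|g'\|_\infty\le2\|f'\|_\infty$, and $\|g'\|_1$ arbitrarily small. As $\|g'\|_1\to0$ we have $\sigma^2(f_1)\to\sigma^2(f)$. By (\ref{cgf}) we also have ${\cal C}_N(cg)\to0$ uniformly in $N$, for each fixed $c$. Convexity gives, for $0<\delta<1$,
\[
\frac{{\cal C}_N((1-\delta)f_1)-\delta\,{\cal C}_N(-\frac{1-\delta}\delta g)}{1-\delta}\le{\cal C}_N(f)\le(1-\delta)\,{\cal C}_N\Big(\frac{f_1}{1-\delta}\Big)+\delta\,{\cal C}_N\Big(\frac g\delta\Big).
\]
Let $N\to\infty$, then $\|g'\|_1\to0$, and then $\delta\to0$. Applying the result to all real multiples of $f$ gives the convergence of moments. \qed

\subsection{Proof of Theorem 2}

We start from a gas on the unit circle in a commensurate periodic field. Such gases were solved by Forrester \cite{Fo}, who found transitions between conducting and insulating phases. Take $\beta=4$, $N\ge3$ and the weight $w=1+2q\cos N\vartheta$ with $|q|<\frac12$. We first show that, for every $\vartheta_0$,
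\begin{equation}
{\rm Var}\sum_i2\cos(\vartheta_i-\vartheta_0)=\frac{2N(1-q^2)}{2N-1+q^2(N-1)^2}.\label{exact}
\end{equation}
By invariance under rotation through $2\pi/N$, the left side does not depend on $\vartheta_0$. We take $\vartheta_0=0$.

The Pfaffian formula for $\beta=4$ \cite{Me} says that the squared partition function is proportional to $\det{\sf T}[w]$. Here ${\sf T}[w]_{jk}=(j+k)\hat w(j-k)$, with $j,k=\pm\frac12,\dots,\pm(N-\frac12)$. Replace $w$ by $we^{2s\cos\vartheta}$ and differentiate $\frac12\ln\det$ twice at $s=0$. Terms that shift the index by $\pm2$ modulo $N$ have zero trace. The variance is therefore
\[
2N-{\rm tr}({\sf T}^{-1}{\sf S}\,{\sf T}^{-1}{\sf S}^{\sf t}),\qquad{\sf S}_{jk}=(j+k)\hat w(j-k-1).
\]

The matrix ${\sf T}$ splits into blocks on the pairs $\{k,k-N\}$, for $k=\frac12,\dots,N-\frac12$:
\[
{\sf B}_k=\begin{pmatrix}2k&(2k-N)q\\(2k-N)q&2k-2N\end{pmatrix},\qquad d_k=-\det{\sf B}_k=N^2-c(2k-N)^2,
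\]
where $c=1-q^2$. For $k\le N-\frac32$, the block of ${\sf S}$ from pair $k$ to pair $k+1$ is $\frac12({\sf B}_k+{\sf B}_{k+1})$. Since $\det({\sf B}_{k+1}-{\sf B}_k)=4c$, its contribution to the trace is
\[
1+\frac{(d_k+d_{k+1})(d_k+d_{k+1}+4c)}{4d_kd_{k+1}}=2+c\Big(\frac{2k+2-N}{d_{k+1}}-\frac{2k-N}{d_k}\Big).
\]
These terms sum to $2(N-1)(1+c/d)$, where $d=d_{1/2}=2N-1+q^2(N-1)^2$. The remaining block, from the last pair to the first, is ${\rm diag}(Nq,-Nq)$. It contributes $2N^2q^2/d$. Subtracting both from $2N$ gives (\ref{exact}).

Now put $q^2=g/N$ with $g$ fixed, so that (\ref{exact}) tends to $2/(2+g)$. The Fourier series of $\ln w$ shows that $w\propto e^{-4U}$, where $U$ is the logarithmic potential of a measure $m$ of mass $N$. Its density is $\frac N{2\pi}[1+\xi(N\vartheta)]$, with $\xi$ periodic and $\xi,\xi'=O(q)$. The proof of Lemma~\ref{rigid} applies on the circle, with radii in place of vertical lines. So $\nu$ of every arc is $O_\prec(1)$, outside a negligible event.

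Condition on the particles outside the arc $J=\{|\vartheta-\vartheta_0|\le\pi/2\}$. Choose $\vartheta_0$ so that a particle within $\eta$ of its ends is a negligible event. The mean of the conditional variance is at most (\ref{exact}). Hence there is an outside configuration whose field is admissible, for which $n-m(J)\prec1$, and for which the conditional variance is at most twice (\ref{exact}).

The substitution $x=\tan\frac12(\vartheta-\vartheta_0)$ turns this conditional gas into an ensemble (\ref{P}) of $n\sim N/2$ particles on $\Sigma=[-1,1]$. The statistic becomes $f(x)=2(1-x^2)/(1+x^2)$. Let $n\mu$ be the image of $m|_J$ plus $\frac12[n-m(J)]\,dx$, and let $Q$ be the logarithmic potential of $\mu$. The density of $\mu$ is bounded above and below, and its $C^{1/2}$ norm is $O(1+q\sqrt N)$. Thus (A) and (B) hold, with $\alpha=\frac12$ and $Z=\{\pm1\}$.

The remaining field $h$ is the outside field plus $O_\prec(1)$ multiples of $\ln(1+x^2)$ and of $\int_{-1}^1\ln|x-y|\,dy$. It satisfies (C). For these ensembles $\limsup{\rm Var}\,A\le4/(2+g)$, which is less than $\sigma^2(f)$ when $g$ is large.

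For $\alpha<\frac12$, take $q=N^{-\alpha}$ instead. The density is then bounded in $C^\alpha$, and (\ref{exact}) tends to zero. \qed

\section{Conclusion}

By polarization, Theorem 1 gives the correlator (\ref{T2}) when it is integrated against any two Lipschitz functions. It also shows that all cumulants beyond the second vanish in the limit. The potential may be rough throughout the band. Fixed boundaries, free boundaries, interior zeros of the density and isolated singularities all go into the set $Z$, where only the mild condition (A) is needed.

The restriction to a compact $\Sigma$ is inessential. Let $Q$ be a fixed continuous potential on the line with $\liminf_{|x|\to\infty}Q(x)/\ln|x|>1$, and let $h=0$ and $f$ be bounded. An eigenvalue outside a neighbourhood of the band is then exponentially unlikely, with or without the factor $e^A$ \cite{BG}, and Theorem 1 carries over.

The shape of the potential does not enter the correlator, but its smoothness does. In the symplectic ensemble, uniform $C^{1+\alpha}$ bounds guarantee universality exactly when $\alpha>\frac12$. At and below that value, a ripple with the period of the level spacing can pin the eigenvalues. This example uses potentials that depend on $N$, as Theorem 1 allows.

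We expect $2-2/\beta$ to be the exact threshold for every $\beta>2$, because such a ripple should have the effective strength $N^{1-2/\beta-\alpha}$. We have proved the necessity only for $\beta=4$. For $\beta\le2$ we make no claim that the condition $\alpha>0$ is optimal.

\end{document}
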